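\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\title[Free Fokker-Planck equation in several variables]{Convergence to Equilibrium in the Free Fokker-Planck Equation in Several Variables: Yang-Mills and Double-Well Potentials}
\author{Claude}
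\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the free Fokker-Planck equation in $D$ non-commuting variables, which governs the law of the free diffusion
\[
\dd X_j=\dd S_j-\tfrac12\,\cD_jV(X)\,\dd t,\qquad 1\le j\le D,
\]
for two non-convex quartic potentials. The first is the Yang-Mills potential $V=-\frac1{8D}\sum[x_j,x_k]^2+\frac c2\sum x_j^2$. When $D$ exceeds an absolute constant, we prove for every $c\ge0$ that all bounded centered solutions converge to the same equilibrium, exponentially fast in the free Wasserstein distance. This includes the case $c=0$, where $V$ vanishes on all commuting tuples and the solution is confined by the noise. The second is the double-well potential $V=\frac1{4D}(\sum x_j^2)^2+\frac c2\sum x_j^2$. For it we obtain global exponential convergence at any depth $c$, once $D\ge D_0(c)$. The proofs rely on maximum principles in operator algebras and on free stochastic calculus.
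\end{abstract}

\maketitle

\textbf{AMS 2020 Subject Classification.} 35B40, 46L54, 60B20, 81S20.

\section{Introduction}

This paper is about the \emph{free Fokker-Planck equation in $D$ variables}
\begin{equation}\label{FP}
\frac{\dd}{\dd t}\tau_t(P)=\frac12\sum_{j=1}^D\Big[(\tau_t\otimes\tau_t)(\partial_j\cD_jP)-\tau_t(\cD_jV\,\cD_jP)\Big].
\end{equation}
Here $P$ ranges over the polynomials in non-commuting self-adjoint variables $x_1,\dots,x_D$, and the potential $V$ is a self-adjoint polynomial. The difference quotient and the cyclic derivative act on a word $w$ by
\[
\partial_jw=\sum_{w=w'x_jw''}w'\otimes w'',\qquad \cD_jw=\sum_{w=w'x_jw''}w''w'.
\]
The unknown $\tau_t$ is a \emph{law}, by which we always mean the map $P\mapsto\tau(P(X))$ attached to a tuple $X$ of bounded self-adjoint elements of a tracial von Neumann algebra $(\cM,\tau)$. A law is \emph{centered} if $\tau(X_j)=0$ for all $j$. For $D=1$, Equation \eqref{FP} is the McKean-Vlasov equation with logarithmic interaction.

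\subsection{Existence and uniqueness}

Following Biane and Speicher \cite{BS}, we solve \eqref{FP} through the free stochastic differential equation
\begin{equation}\label{SDE}
\dd X_j=\dd S_j-\tfrac12\,\cD_jV(X)\,\dd t,
\end{equation}
where $S=(S_1,\dots,S_D)$ is a free Brownian motion, free from $X(0)$. The noise is additive and the drift is polynomial. Hence \eqref{SDE} has a unique maximal solution, which can be continued as long as the operator norms stay bounded. By the free It\^o formula its law solves \eqref{FP}. Lemma \ref{unique} shows that \eqref{FP} has no other solution with locally bounded norms.

Up to a normalization, the even quartic potentials invariant under $O(D)$ are
\begin{equation}\label{V}
V=\frac1{4D}\sum_{j,k}\big(x_j^2x_k^2-b\,x_jx_kx_jx_k\big)+\frac c2\sum_jx_j^2 .
\end{equation}
We treat two members of this family. For both, we shall see that solutions are global.
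\begin{itemize}
\item For $b=0$ and $c<0$ we get the \emph{double-well potential}. It reduces to $\frac14x^4+\frac c2x^2$ when $D=1$.
\item For $b=1$ and $c\ge0$ we get the \emph{Yang-Mills potential}. Under a trace it equals $-\frac1{8D}\sum[x_j,x_k]^2+\frac c2\sum x_j^2$. For $D\geq2$ it is not convex, whatever the value of $c$. For $c=0$ it is not confining either, since it vanishes on every commuting tuple.
\end{itemize}

\subsection{Long-time behaviour and matrix models}

In one variable, Biane and Speicher \cite{BS} observed that deep wells can prevent convergence to equilibrium. Donati-Martin, Groux and Ma\"ida \cite{DGM} proved convergence for $\frac14x^4+\frac c2x^2$ with $c\ge-2$. They asked what happens in higher dimension, and what happens for non-confining potentials. Mustapha \cite{Mu} obtained exponential rates, still in one variable, for shallow wells and for weakly non-confining quartic potentials. The argument of \cite{DGM} combines the dissipation of free entropy with the classification of stationary measures by complex analysis. Neither tool is available in this form when $D\ge2$.

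In several variables, Guionnet and Shlyakhtenko \cite{GS} proved convergence for potentials that are strictly convex on a ball containing the solution, by driving two solutions with the same noise. The later results known to us also rest on convexity or on a curvature criterion \cite{DGS,Je,CGP}.

Equation \eqref{SDE} is the large $N$ form of the Langevin dynamics for the matrix model
\begin{equation}\label{MM}
Z_N^{-1}\exp\big(-N\,\mathrm{Tr}\,V(X)\big)\,\dd X
\end{equation}
on $D$-tuples of Hermitian matrices. Guionnet and Maurel-Segala \cite{GMS} studied \eqref{MM} without convexity. Under a trapping condition, they showed that the matrices stay bounded and that the limit points of their empirical law solve the \emph{Schwinger-Dyson equation}
\begin{equation}\label{SD}
\tau(\cD_jV\,P)=(\tau\otimes\tau)(\partial_jP)\qquad\text{for all $j$ and $P$.}
\end{equation}
The solutions of \eqref{SD} are constant solutions of \eqref{FP}.

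For $b=1$ and $c=0$, the measure \eqref{MM} on traceless matrices is the reduction of Yang-Mills theory to a point, also called the bosonic IKKT model. Hotta, Nishimura and Tsuchiya \cite{HNT} argued that fluctuations create an attraction along its flat directions, and they developed a formal expansion in $1/D$. Bootstrap bounds on its moments are given in \cite{LS}. For large $N$ theories in general, Greensite and Halpern \cite{GH} proposed to construct the limit, or \emph{master field}, by running the Langevin equation for an infinite time with a fixed noise. We prove that the free version of this procedure converges, from any starting point.

\subsection{Main results of the paper}

For a tuple $X$ and $e\in\R^D$, put $X_e=\sum e_jX_j$ and
\[
Q=\frac1D\sum_jX_j^2,\qquad r(X)=\sup_{|e|=1}\|X_e\|,\qquad |X|^2=\frac1D\sum_j\|X_j\|_2^2 .
\]
Then $\|Q\|\le r(X)^2\le D\|Q\|$. The free Wasserstein distance $W_2$ of \cite{BV}, which we normalize by $\sqrt D$, is the infimum of $|X-Y|$ over all realizations of two laws in a common tracial algebra.

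\begin{Theorem}\label{YM}
Let $b=1$. There are absolute constants $D_0,C,\gamma>0$ such that the following holds for all $D\ge D_0$ and all $c\ge0$. There is a centered law $\tau_V$ such that every solution of \eqref{SDE} with centered initial data and $r(X(0))\le L$ satisfies
\begin{equation}\label{main}
W_2(\tau_t,\tau_V)\le Ce^{-\gamma(t-t_1)}\qquad(t\ge t_1),
\end{equation}
with $t_1=C(1+L^2)$. Moreover $r(X(t))\le C$ for $t\ge t_1$.
\end{Theorem}

Centering is no restriction. When $b=1$ one has $\tau(X_j(t))=e^{-ct/2}\tau(X_j(0))$, and subtracting these means from a solution gives another solution.

\begin{Theorem}\label{DW}
Let $b=0$ and $c\in\R$. There are constants $D_0,C,\gamma>0$, depending only on $c$, such that the following holds for all $D\ge D_0$. There is a law $\tau_V$ such that every solution of \eqref{SDE} with $r(X(0))\le L$ satisfies \eqref{main}, with $t_1=C\log(2+L)$. Moreover $\|Q(t)\|\le C$ for $t\ge t_1$.
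\end{Theorem}

In both theorems it follows that all moments converge exponentially fast. Also, the spectral distribution of any self-adjoint polynomial in $X(t)$ converges in Wasserstein distance of every order. The initial tuple may be arbitrarily large, and it need not be approximable by matrices. To our knowledge, these are the first global convergence results for \eqref{FP} with interacting variables and a non-convex potential. Theorem \ref{DW} shows that a well of any given depth stops trapping the solution when there are enough variables.

The proofs also identify the limit.

\begin{Corollary}\label{cor}
Assume the hypotheses of either theorem.
\begin{itemize}
\item[(i)] The solution started from $0$ at time $-n$, evaluated at time $0$, converges in $L^2$ as $n\to\infty$. Its limit is a function of the noise alone and has law $\tau_V$.
\item[(ii)] The law $\tau_V$ solves \eqref{SD}. It is the only solution (the only centered one if $b=1$).
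\item[(iii)] If $b=0$ or $c>0$, then $\tau_V$ is the only limit point of the empirical law of the matrix model \eqref{MM}.
\end{itemize}
\end{Corollary}

Section \ref{tools} gathers the estimates we need on free diffusions, on free products and on the flow without noise. The theorems are proved in Section \ref{proofs}. Section \ref{persp} lists some open questions.

\section{Free probability and operator algebra tools}\label{tools}

We fix an arbitrary tracial algebra $\cM_0$, free from $S$ and containing the initial data. Let $\cM_t$ be generated by $\cM_0$ and by the noise up to time $t$. We write $E_\cB$ for the conditional expectation onto $\cB$, and $\{x,y\}=xy+yx$. Unless stated otherwise, constants do not depend on $D$.

Tensors belong to $\cM\otimes\cM^{\op}$, with the spatial norm, and $(x\otimes y)\#a=xay$. Let $\sigma$ be the flip $x\otimes y\mapsto y\otimes x$. We call $U$ \emph{real} if $\sigma(U^*)=U$. Real tensors form a real $*$-algebra, and their action preserves self-adjointness. To a tuple $X$ we attach
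\[
\Phi(a)=\frac1D\sum_kX_kaX_k,\qquad
\cL a=\frac12\{Q,a\}-\Phi(a)=\frac1{2D}\sum_k[X_k,[X_k,a]],
\]
\[
\Lambda=c+\frac12(Q\otimes1+1\otimes Q)-\frac bD\sum_kX_k\otimes X_k .
\]
Thus $\cD_jV(X)=\Lambda\#X_j$, and this equals $(c+\cL)X_j$ when $b=1$. On tuples with $\max_j\|X_j\|\le A$, the drift is Lipschitz for the norm $\max_j\|\cdot\|$, with constant $C(|c|+A^2)$. A rotation of a solution is again a solution, driven by the rotated noise.

We shall use the following standard fact. If $\Psi_t$ is a continuous family of positive maps, then the equation $a'=\Psi_t(a)-\frac12\{\Psi_t(1),a\}$ has a positive unital propagator, by Trotter's formula. This propagator is therefore a contraction.

\subsection{Some properties of free diffusions}

For stochastic integrals and the It\^o formula we refer to \cite{BS98}. The next lemma is a variant of the moment argument used there for the Burkholder-Gundy inequality.

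\begin{Lemma}\label{cat}
Let $\dd Z=\sum_kU_k\#\dd S_k+B\,\dd t$ be a self-adjoint process, with $U_k$ real and adapted and $\|\sum_kU_kU_k^*\|\le v(t)$. Suppose that, for some $\theta\ge0$ and $g(t)\ge0$,
\[
-2\tau(Z^{2p-1}B)\ge g\,\big(\tau(Z^{2p})-\theta^p\big)\qquad\text{for all }p\ge1 .
\]
Let $\rho'=2v-g(\rho-\theta)$, with $\rho(0)\ge\max(\theta,\|Z(0)\|^2)$. Then $\|Z(t)\|^2\le4\rho(t)$.
\end{Lemma}

\begin{proof}
Put $a_p=\tau(Z^{2p})$. The second-order term in the It\^o formula for $a_p$ is
\[
p\sum_{i+l=2p-2}(\tau\otimes\tau)\Big((Z^i\otimes Z^l)\sum_kU_kU_k^*\Big)
\le pv\sum_{i+l=2p-2}\tau(|Z|^i)\,\tau(|Z|^l).
\]
The odd terms satisfy $\tau(|Z|^{2i+1})\tau(|Z|^{2l+1})\le\frac12(a_{i+1}a_l+a_ia_{l+1})$. Hence
\[
a_p'\le p\Big(2v\sum_{i+l=p-1}a_ia_l-g\,(a_p-\theta^p)\Big).
\]
Let $C_p\le4^p$ be the Catalan numbers. Since $\rho\ge\theta$, we have $\theta^p\le C_p\theta\rho^{p-1}$, so that $C_p\rho^p$ satisfies the reverse inequality. By induction $a_p\le C_p\rho^p$. Let $p\to\infty$.
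\end{proof}

Taking $B=0$ gives, for real adapted $U_k$,
\begin{equation}\label{BDG}
\Big\|\sum_k\int U_k\#\dd S_k\Big\|^2\le8\int\Big\|\sum_kU_kU_k^*\Big\|\,\dd t .
\end{equation}

Now let $b=1$, $c\ge0$, and $Z=X_e$ with $|e|=1$. Let $\mu$ be the spectral distribution of $Z$. Let $\nu$ be the positive measure on $\R^2$ defined by $\nu(I\times J)=\frac1D\sum_k\|1_I(Z)X_k1_J(Z)\|_2^2$. Then
\begin{equation}\label{dir}
\tau(Z^{2p-1}\cL Z)=\frac12\iint(x^{2p-1}-y^{2p-1})(x-y)\,\dd\nu(x,y)\ge0 .
\end{equation}
So Lemma \ref{cat} applies with $v=1$, $g=c$ and $\theta=0$. Writing $r(t)=r(X(t))$, we obtain
\begin{equation}\label{growth}
r(t)^2\le4r(0)^2+8t,\qquad\text{and}\qquad r(t)^2\le4r(0)^2e^{-ct}+8/c\quad\text{if }c>0 .
\end{equation}
In particular the Yang-Mills diffusion does not explode.

\begin{Lemma}\label{unique}
Two solutions of \eqref{FP} with the same initial law and with locally bounded norms coincide.
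\end{Lemma}

\begin{proof}
In this proof the constants may depend on $D$. On a bounded time interval, let $R\ge1$ be at least twice the norm of every variable. Put
\[
u_n(t)=\max_{|w|\le n}R^{-|w|}\,|\tau_t(w)-\tau_t'(w)|\le2 .
\]
Subtract the two equations for a word $w$ of length at most $n$, and divide by $R^{|w|}$. The drift contributes at most $Cnu_{n+2}$. The other term is a sum of products $\tau_t(w')\tau_t(w'')$, indexed by pairs of positions in $w$. Each product contributes at most $u_n(2^{-|w'|}+2^{-|w''|})$, and these bounds add up to at most $Cnu_n$. Thus $u_n(t)\le Cn\int_0^tu_{n+2}$. After $k$ iterations,
\[
u_n(t)\le2(Ct)^k\,n(n+2)\cdots(n+2k-2)/k! ,
\]
which tends to $0$ when $2Ct<1$. We then repeat the argument on the following time intervals.
\end{proof}

To compare two solutions, we introduce the \emph{crossing term}
\[
\cC(W,W';h)=\frac1{D^2}\sum_{j,k}\langle W_jh_k,W'_kh_j\rangle ,
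\]
where the inner product is that of $L^2(\cM,\tau)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{trivial}
|\cC(W,W';h)|\le\max_j\|W_j\|\,\max_j\|W'_j\|\,|h|^2 .
\end{equation}

\begin{Lemma}\label{two}
Let $X$ and $Y$ solve \eqref{SDE} with the same noise. Put $h=X-Y$ and $W=(X+Y)/2$. Then
\[
\frac{\dd}{\dd t}|h|^2=-\frac1{2D}\sum_j\tau\big(h_j\,(\Lambda_X+\Lambda_Y)\#h_j\big)-\frac12\|Q_X-Q_Y\|_2^2+2b\,\cC(W,W;h).
\]
\end{Lemma}

\begin{proof}
We have $-2h_j'=\frac12(\Lambda_X+\Lambda_Y)\#h_j+(\Lambda_X-\Lambda_Y)\#W_j$. It remains to take the inner product with $h_j$, to average over $j$, and to use the identities
\[
Q_X-Q_Y=\frac1D\sum_k\{h_k,W_k\},\qquad X_k\otimes X_k-Y_k\otimes Y_k=h_k\otimes W_k+W_k\otimes h_k.\qedhere
\]
\end{proof}

\subsection{Integration by parts}

The following formula is of Bismut type. For earlier results on conjugate variables along free diffusions, see \cite{BS,Da2}. What matters here is the dependence of the bound on $\|Q\|$.

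\begin{Lemma}\label{bismut}
Let $b=1$ and $c\ge0$. Suppose that $\|Q\|\le\bar q$ on $[t-1/\bar q,t]$, where $\bar q\ge c$. Then there are self-adjoint elements $\Xi_j$, with $\|\Xi_j\|^2\le C\bar q$ for an absolute constant $C$, such that
\[
\tau\big(\Xi_jP(X(t))\big)=(\tau\otimes\tau)\big(\partial_jP(X(t))\big)\qquad\text{for all }P .
\]
\end{Lemma}

\begin{proof}
Fix $j$. Let $\chi$ increase linearly from $0$ to $1$ on $[t-1/\bar q,t]$, and put
\[
u_k=\bar q\,\delta_{jk}\,1\otimes1+\tfrac12\chi\,\partial_j\cD_kV(X),\qquad
\Xi_j=\sum_k\int_{t-1/\bar q}^t\sigma(u_k)\#\dd S_k .
\]
The $u_k$ are real, so $\sigma(u_k)=u_k^*$. The tensor $\partial_j\cD_kV$ is the sum of $\delta_{jk}\Lambda$ and of six terms. Each of these has a coefficient of size at most $1/D$ and contains one factor $X_j$ and one factor $X_k$. Since $X_j^2\le\sum_kX_k^2\le D\bar q$, we get $\|\sum_ku_k^*u_k\|\le C\bar q^2$. The bound on $\Xi_j$ follows from \eqref{BDG}.

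For the identity, use the Euler scheme with step $\epsilon$ on the same interval,
\[
X_k^{n+1}=X_k^n+s_k^n-\tfrac\epsilon2\,\cD_kV(X^n),
\]
where the $s_k^n$ are the increments of $S_k$. Let $u_k^n$ be $u_k$ evaluated at $X^n$ and at the $n$th time of the scheme, and let $\chi_n$ be the corresponding value of $\chi$. Consider polynomials in the increments, with coefficients in $\cM_{t-1/\bar q}$. Let $\mathfrak d$ be the tensor-valued derivation that kills the coefficients and sends $s_k^n$ to $\epsilon u_k^n$. By induction on $n$, we have $\mathfrak dX_k^n=\chi_n\delta_{jk}\,1\otimes1$. Hence $\mathfrak dP=\partial_jP$ for a polynomial $P$ in the final tuple.

The tensor $u_k^n$ does not involve $s_k^n$. The integration by parts formula for a semicircular variable of variance $\epsilon$ therefore gives
\[
\tau\big((\sigma(u_k^n)\#s_k^n)\,P\big)=\epsilon\,(\tau\otimes\tau)\big(\partial_{s_k^n}P\cdot u_k^n\big).
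\]
Summing over $k$ and $n$, the right-hand side becomes $(\tau\otimes\tau)(\mathfrak dP)$. As $\epsilon\to0$, the scheme converges in norm and the sums $\sum\sigma(u_k^n)\#s_k^n$ converge to $\Xi_j$.
\end{proof}

\subsection{Estimates in free products}

The first inequality below is a simple form of Voiculescu's inequality with amalgamation, see \cite{Ju}.

\begin{Lemma}\label{free}
Let $\cB,\cS_1,\dots,\cS_n$ be free subalgebras generating $\cM$. Let $Y_k\in W^*(\cB,\cS_k)$ satisfy $E_\cB Y_k=0$ and $\|Y_k\|\le A$. Then $\|\sum_kY_k\|\le2A\sqrt n$. If $n=D$, then for all $h\in\cM^D$,
\[
|\cC(Y,Y;h)|\le3A^2D^{-1/2}|h|^2 .
\]
\end{Lemma}

\begin{proof}
The algebras $W^*(\cB,\cS_k)$ are free with amalgamation over $\cB$. Let $\Pi_k$ be the projection of $L^2(\cM)$ onto the reduced words whose first letter belongs to the $k$th algebra. These projections are mutually orthogonal, and $(1-\Pi_k)Y_k(1-\Pi_k)=0$. So $Y_k=\alpha_k+\beta_k$, with $\alpha_k=\Pi_kY_k$ and $\beta_k=(1-\Pi_k)Y_k\Pi_k$. Both $\sum\alpha_k$ and $\sum\beta_k$ have norm at most $A\sqrt n$, which proves the first claim.

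For the second claim, write
\[
\langle Y_jh_k,Y_kh_j\rangle=\langle\beta_jh_k,Y_kh_j\rangle+\langle\alpha_jh_k,\beta_kh_j\rangle+\langle\alpha_jh_k,\alpha_kh_j\rangle .
\]
We have $\sum_j\|\beta_j\zeta\|_2^2\le A^2\|\zeta\|_2^2$ for every $\zeta$. Hence each of the first two terms, summed over $j$ and $k$, is at most $A^2\sqrt D\sum\|h_k\|_2^2$. The last term vanishes unless $j=k$.
\end{proof}

Next we show that the recent noise gives $\cL$ a spectral gap. The use of annihilation operators for this purpose is inspired by Dabrowski's proof of non-$\Gamma$ \cite{Da1}.

\begin{Lemma}\label{gap}
For every $R$ there are $\delta>0$ and $D_2$ with the following property. Let $b=1$, $0\le c\le5$ and $D\ge D_2$, and suppose that $\max_j\|X_j\|\le R$ on $[t-\delta,t]$. Then
\[
\tau(h\,\cL h)\ge\frac\delta8\|h\|_2^2
\]
at time $t$, for all self-adjoint $h\in\cM_t$ with $\tau(h)=0$.
\end{Lemma}

\begin{proof}
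Write $X_j(t)=a_j+\sqrt\delta\,s_j+O(\delta)$ in norm, where $a_j=X_j(t-\delta)$ and $\sqrt\delta\,s_j$ is the increment of $S_j$. Let $\cB$ be generated by $\cM_{t-\delta}$ and by the Brownian bridges on $[t-\delta,t]$. The $s_j$ are free semicircular variables, free from $\cB$, and together with $\cB$ they generate $\cM_t$. So
\[
L^2(\cM_t)=\bigoplus_{n\ge0}L^2(\cB)\otimes\big(\C^D\otimes L^2(\cB)\big)^{\otimes n},
\]
and $s_j=\ell_j+\ell_j^*$ with $\ell_j\zeta=1\otimes e_j\otimes\zeta$. Denote by $x^\circ$ the right multiplication by $x$, and by $\Pi$ the projection onto $\C1$. For $a\in\cB$,
\[
\ell_j^*a\ell_k=\delta_{jk}\tau(a),\qquad[\ell_j^*,a^\circ]=0,\qquad[\ell_j^*,s_j^\circ]=\Pi .
\]
With $z_j=a_j+\sqrt\delta s_j$, it follows that
\[
\sum_j\ell_j^*(z_j-z_j^\circ)=D\sqrt\delta\,(1-\Pi)+\sum_j\ell_j^*a_j+\sum_j\big(\sqrt\delta\,\ell_j^*-z_j^\circ\big)\ell_j^* .
\]
The relations above and the bound $\sum\ell_j\ell_j^*\le1$ show that the last two sums have norm $O(\sqrt D)$. Thus
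\[
\mathrm{Re}\sum_j\langle[X_j(t),h],\ell_jh\rangle\ge D\big(\sqrt\delta-C\delta-CD^{-1/2}\big)\|h\|_2^2 ,
\]
where $C$ depends only on $R$. Choose $\delta$, and then $D_2$, so that the bracket is at least $\sqrt\delta/2$. Since $\|\ell_jh\|_2=\|h\|_2$, the Cauchy-Schwarz inequality gives $\frac1D\sum\|[X_j(t),h]\|_2^2\ge\frac\delta4\|h\|_2^2$.
\end{proof}

\subsection{The flow without noise}

A commuting tuple satisfies $\|Q\|=r^2/D$. The next lemma says that the Yang-Mills gradient flow makes $\|Q\|$ decrease at a definite speed until it is small compared with $r^2$. Its proof is a strong maximum principle.

\begin{Lemma}\label{det}
For every $\eps>0$ there are $D_1$ and $\gamma_1>0$ with the following property. Let $D\ge D_1$, and let $X_j'=-\frac12\cL X_j$ with $r(X(0))\le R$. Then $r(X(t))\le R$ for all $t\ge0$, and
\[
\|Q(R^{-2})\|\le\max\big(\eps R^2,\ \|Q(0)\|-\gamma_1R^2\big).
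\]
\end{Lemma}

\begin{proof}
By scaling we may take $R=1$. Let $P_{t,s}$ be the propagator of $a'=-\frac12\cL_ta$, which is positive and unital. Since $X_e(t)=P_{t,0}X_e(0)$, we have $r\le1$ at all times. Put $F=-D^{-2}\sum_{j,k}[X_j,X_k]^2\ge0$. The identity $[x,[x,y^2]]=\{y,[x,[x,y]]\}+2[x,y]^2$ gives $Q'=-\frac12\cL Q-\frac12F$. Therefore
\begin{equation}\label{duh}
Q(t)=P_{t,s}Q(s)-\frac12\int_s^tP_{t,u}F(u)\,\dd u ,
\end{equation}
and $\|Q\|$ is non-increasing.

Fix $n$ with $n!\,\eps^n>2^{n+1}$, and let $D_1=2n$. Suppose that no $\gamma_1$ works. Then there is a sequence of flows, with possibly varying $D\ge D_1$, such that $q:=\|Q(0)\|\ge\eps$ and $q-\|Q(1)\|\to0$. All limits below are taken along this sequence. Choose a state $\varphi$ with $\varphi(Q(1))=\|Q(1)\|$, and put $\varphi_s=\varphi\circ P_{1,s}$.

Consider paths $a(s)\ge0$ on $[0,1]$ such that $a$, $a'$ and $a''$ are bounded along the sequence. Call such a path \emph{negligible} if $\int_0^1\varphi_s(a(s))\,\dd s\to0$. The integrand is uniformly Lipschitz, so it then tends to $0$ uniformly. By \eqref{duh}, the paths $F$ and $q-Q$ are negligible.

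We claim that $\Phi(a)$ is negligible whenever $a$ is. Indeed,
\[
\frac{\dd}{\dd s}\varphi_s(a)=\varphi_s(a')+\frac14\varphi_s(\{Q,a\})-\frac12\varphi_s(\Phi(a)).
\]
The integral of the left-hand side tends to $0$. Also $|\varphi_s(\{Q,a\})|\le C\varphi_s(a)^{1/2}$. Finally, for $\epsilon\le s\le1-\epsilon$, the inequalities $a(s\pm\epsilon)\ge0$ give
\[
|\varphi_s(a'(s))|\le\varphi_s(a(s))/\epsilon+C\epsilon .
\]
Since $\epsilon$ is arbitrary, $\int_0^1\varphi_s(a')\,\dd s\to0$. This proves the claim.

At time $1$ we thus have $\varphi(\Phi^k(F))\to0$ and $\varphi(\Phi^k(q-Q))\to0$ for every $k$. As $\Phi(1)=Q$, the second limit yields $\varphi(\Phi^n(1))=q^n+o(1)$. Let $\zeta$ be the GNS vector of $\varphi$, and consider the vector-valued tensor
\[
T_{j_1\dots j_n}=D^{-n/2}X_{j_n}\cdots X_{j_1}\zeta .
\]
Its squared norm is $\varphi(\Phi^n(1))$. Exchanging $j_{k+1}$ and $j_{k+2}$ changes it by a tensor of squared norm at most $\varphi(\Phi^k(F))$. Hence its symmetrization satisfies $\|T^{\mathrm{sym}}\|^2=q^n+o(1)$.

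Let $G$ be a standard Gaussian vector in $\R^D$. Projecting $X_G^n\zeta$ on the $n$th Wiener chaos, and using $\|X_G\|\le|G|$, we get
\[
n!\,D^n\|T^{\mathrm{sym}}\|^2\le\mathbb E\|X_G^n\zeta\|^2\le\mathbb E|G|^{2n}=D(D+2)\cdots(D+2n-2)\le(2D)^n .
\]
This contradicts the choice of $n$.
\end{proof}

\section{Proof of Theorems \ref{YM} and \ref{DW}}\label{proofs}

The proof of Theorem \ref{YM} has three steps. We first show that every centered solution enters a ball whose radius does not depend on $D$. The gradient flow makes $\|Q\|$ small compared with $r^2$, and then the noise in the directions orthogonal to $e$ pulls $X_e$ back towards the origin. We next show that, inside this ball, each $X_j$ forgets the past and becomes close in norm to a function of its own noise. This makes the crossing term of Lemma \ref{two} smaller than the gap of Lemma \ref{gap}, so that any two solutions approach each other. For Theorem \ref{DW} there is no crossing term, and it is enough to bound $Q$ from below.

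\subsection{Confinement by the noise}

\begin{Proposition}\label{ball}
There are absolute constants $R_1$ and $D_1$ with the following property. Let $b=1$, $0\le c\le5$, $D\ge D_1$ and $R\ge R_1$. If $X$ is a centered solution with $r(0)\le R$, then $r\le4R$ on $[0,R^2]$, and $r(R^2)\le R/2$.
\end{Proposition}

\begin{proof}
The first claim follows from \eqref{growth}. Let $\eps>0$ be a small absolute constant, fixed in Step 3, and let $D_1\ge2$ and $\gamma_1$ be given by Lemma \ref{det}. The constant $R_1$ is chosen last.

\emph{Step 1: $Q$ becomes small.} Put $\bar R=4R$. On an interval $[t,t+\bar R^{-2}]\subset[0,R^2]$, compare $X$ with the flow of Lemma \ref{det} started from $X(t)$. Both stay in the ball of radius $\bar R$. The noise and the integral of the term $cX_j$ have norm $O(1/\bar R)$, and the Lipschitz constant of the drift is $O(\bar R^2)$. By Gronwall's lemma, the two tuples differ by $O(1/\bar R)$ in the norm $\max_j\|\cdot\|$. Hence
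\[
\|Q(t+\bar R^{-2})\|\le\max\big(\eps\bar R^2,\ \|Q(t)\|-\gamma_1\bar R^2\big)+C .
\]
Take $R_1$ so large that $C\le\min(\eps,\gamma_1/2)\bar R^2$. Since $\|Q\|\le\bar R^2$, after $\lceil2/\gamma_1\rceil$ such steps we have $\|Q\|\le2\eps\bar R^2$. Enlarging $R_1$, we obtain
\[
\|Q\|\le\bar q:=32\eps R^2\quad\text{on }[1/2,R^2],\qquad\text{and}\qquad\bar q\ge5 .
\]

\emph{Step 2: a restoring force.} Fix $t\in[1,R^2]$ and a unit vector $e$. After a rotation, $e$ is the first basis vector. Let $Z=X_1(t)$, and let $\mu$ and $\nu$ be as in \eqref{dir}. For $j\ne1$ and polynomials $f,f'$, Lemma \ref{bismut} gives
\[
\tau\big(\Xi_jf(Z)X_jf'(Z)\big)=\tau(f(Z))\,\tau(f'(Z)).
\]
By bounded approximation this extends to indicator functions. So
\[
\mu(I)\mu(J)\le\|\Xi_j\|\,\mu(I)^{1/2}\,\|1_I(Z)X_j1_J(Z)\|_2 .
\]
Squaring and averaging over $j\ne1$, we find for all Borel sets $I$ and $J$ that
\begin{equation}\label{CR}
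\nu(I\times J)\ge\frac{\mu(I)\,\mu(J)^2}{C\bar q}.
\end{equation}
Take $J=(-\infty,R/16]$. Since $\mu$ is centered and supported in $[-4R,4R]$, we have $\mu(J)\ge1/65$. For $x\ge R/8$ and $y\in J$, the integrand in \eqref{dir} is at least $x^{2p}/4$. The region $x\le-R/8$ is treated in the same way, with $-J$ in place of $J$. Thus \eqref{dir} and \eqref{CR} give
\[
\tau(Z^{2p-1}\cL Z)\ge\frac{\kappa}{\eps R^2}\Big(\tau(Z^{2p})-(R/8)^{2p}\Big)\qquad(p\ge1),
\]
where $\kappa>0$ is an absolute constant that does not depend on $\eps$.

\emph{Step 3: conclusion.} Apply Lemma \ref{cat} to $X_e$, with $v=1$, $\theta=R^2/64$ and $\rho(0)=R^2$. Take $g=0$ on $[0,1]$ and $g=\kappa/(\eps R^2)$ afterwards. For $R^2\ge2$,
\[
\rho(R^2)\le R^2\Big(\frac1{64}+\frac{2\eps}\kappa+2e^{-\kappa/(2\eps)}\Big).
\]
Fix $\eps$ so that the bracket is at most $1/16$. Then $\|X_e(R^2)\|\le R/2$ for every $e$.
\end{proof}

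Suppose that $r(0)\le L$. Apply the proposition with $R=L,L/2,L/4,\dots$ as long as $R\ge R_1$, and from then on repeatedly with $R=R_1$. We get
\begin{equation}\label{abs}
r(t)\le R_*:=4R_1\qquad\text{for all }t\ge\tfrac43L^2 .
\end{equation}

\subsection{Loss of memory}

The approximating system used below is an operator-valued analogue of the nonlinear process in propagation of chaos \cite{Sz}. Its random part is an operator-valued semicircular family in the sense of \cite{Sh}.

\begin{Proposition}\label{memory}
For all $R,\eps>0$ there are $T$ and $D_3$ with the following property. Let $b=1$, $0\le c\le5$ and $D\ge D_3$. Let $X$ be a centered solution with $\max_j\|X_j\|\le R$ on $[0,T]$. Then there are self-adjoint elements $N_j\in W^*(\cM_0,S_j(t):t\le T)$ such that
\[
E_{\cM_0}N_j=0,\qquad\|X_j(T)-N_j\|\le\eps .
\]
\end{Proposition}

\begin{proof}
\emph{Step 1: the approximating system.} The unknowns are self-adjoint elements $M_j(t)\in\cM_0$ and a self-adjoint, flip-invariant tensor $K(t)\in\cM_0\otimes\cM_0^{\op}$. Put
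\[
\eta(a)=(\id\otimes\tau)\big((1\otimes a)K\big),
\]
\[
\Gamma=c+\frac1{2D}\sum_k(M_k\otimes1-1\otimes M_k)^2+\frac12\big(\eta(1)\otimes1+1\otimes\eta(1)\big).
\]
We solve the ordinary differential equations
\[
M_j'=-\tfrac12\big(\Gamma\#M_j-\eta(M_j)\big),\qquad K'=1-\tfrac12\{\Gamma,K\},
\]
with $M_j(0)=X_j(0)$ and $K(0)=0$.

Let $\partial_tu(t,s)=-\frac12\Gamma(t)u(t,s)$ with $u(s,s)=1$. Then $u$ is real and
\[
K(t)=\int_0^tu(t,s)u(t,s)^*\,\dd s\ge0 .
\]
So $\eta$ is a positive map and $\Gamma\ge0$. It follows that $\|u\|\le1$ and $K(t)\le t$. With $\Phi_M$ the map $\Phi$ of the tuple $M$, and $\Psi=\Phi_M+\eta$, the equation for $M_j$ reads
\begin{equation}\label{eqM}
2M_j'=-cM_j+\Psi(M_j)-\tfrac12\{\Psi(1),M_j\}.
\end{equation}
Hence $\|M_j\|\le R$, and the solution is global. The flip invariance of $K$ gives $\tau(\eta(a))=\tau(\eta(1)a)$, so $M_j$ remains centered.

\emph{Step 2: decay of $M$.} We have $\|\Gamma(t)\|\le\lambda(t):=5+2R^2+t$. Therefore $u(t,s)u(t,s)^*\ge e^{-\lambda(t)(t-s)}$, and
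\[
K(t)\ge\alpha(t):=\frac1{2\lambda(t)}\qquad(t\ge1).
\]
So the map $\Psi-\alpha\,\tau(\cdot)1$ is still positive. Since $\tau(M_j)=0$, Equation \eqref{eqM} remains true if $\Psi$ is replaced by this map and $c$ by $c+\alpha$. Consequently
\[
\|M_j(T)\|\le R\exp\Big(-\frac12\int_1^T\alpha(t)\,\dd t\Big).
\]
The integral diverges as $T\to\infty$. We fix $T=T(R,\eps)$ such that $\|M_j(T)\|\le\eps/2$.

\emph{Step 3: comparison with $X$.} Put
\[
N_j(t)=\int_0^tu(t,s)\#\dd S_j(s),\qquad\tilde X_j=M_j+N_j .
\]
By \eqref{BDG}, $\|N_j(t)\|^2\le8t$. Moreover $\tilde X(0)=X(0)$ and
\[
\dd\tilde X_j=\dd S_j-\tfrac12\big(\Gamma\#\tilde X_j-\eta(M_j)\big)\dd t .
\]
Fix $j$, let $\cB=W^*(\cM_0,S_j)$, and let $a$ be either $1$ or $\tilde X_j(t)$. For $k\ne j$, the It\^o isometry gives $E_\cB(N_kaN_k)=\eta(E_{\cM_0}a)$. So the elements
\[
\tilde X_ka\tilde X_k-M_kaM_k-\eta(E_{\cM_0}a)\in W^*(\cB,S_k),\qquad k\ne j,
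\]
have zero expectation onto $\cB$. Apply Lemma \ref{free} to them, and bound the term $k=j$ separately. On $[0,T]$ this gives
\[
\big\|\Phi_{\tilde X}(a)-\Phi_M(a)-\eta(E_{\cM_0}a)\big\|\le C_{R,T}D^{-1/2}.
\]
Now $\cD_jV(\tilde X)=c\tilde X_j+\frac12\{\Phi_{\tilde X}(1),\tilde X_j\}-\Phi_{\tilde X}(\tilde X_j)$. Using both choices of $a$, we find
\[
\big\|\cD_jV(\tilde X)-\Gamma\#\tilde X_j+\eta(M_j)\big\|\le C_{R,T}D^{-1/2}.
\]
By Gronwall's lemma, $\max_j\|X_j(T)-\tilde X_j(T)\|\le C'_{R,T}D^{-1/2}$. This is at most $\eps/2$ when $D$ is large, and we take $N_j=N_j(T)$.
\end{proof}

\subsection{Synchronization for the Yang-Mills potential}\label{syncYM}

Let $X$ and $Y$ be centered solutions driven by the same noise, with $r\le L$ at time $0$. We prove that, for $D\ge D_0$,
\begin{equation}\label{sync}
|X(t)-Y(t)|\le Ce^{-\gamma(t-t_1)}\qquad(t\ge t_1),
\end{equation}
with constants as in Theorem \ref{YM}. We keep the notation of Lemma \ref{two}.

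Suppose first that $c\ge5$. By \eqref{growth}, both solutions satisfy $r^2\le2$ for $t\ge2L^2$. Since $\cL\ge0$ on $L^2$, Lemma \ref{two} and \eqref{trivial} give $\frac{\dd}{\dd t}|h|^2\le-(c-4)|h|^2$ for these times.

Now let $0\le c\le5$. By \eqref{abs}, both solutions satisfy $r\le R_*$ for $t\ge\frac43L^2$. Let $\delta$ be given by Lemma \ref{gap} with $R=R_*$. Choose $\eps\le1$ with $2\eps(2R_*+1)\le\delta/32$, and let $T$ be given by Proposition \ref{memory}.

For $t\ge\frac43L^2+T+\delta$, apply that proposition to $X$ and to $Y$ on $[t-T,t]$, with $\cM_{t-T}$ as initial algebra. Averaging the two approximations, we find a tuple $N$ with $\|W_j(t)-N_j\|\le\eps$. It satisfies the hypotheses of Lemma \ref{free} with $A=R_*+1$ and $\cB=\cM_{t-T}$, the algebra $\cS_j$ being generated by the increments of $S_j$ on $[t-T,t]$. Together with \eqref{trivial}, this gives
\[
2\,|\cC(W,W;h)|\le\Big(6(R_*+1)^2D^{-1/2}+2\eps(2R_*+1)\Big)|h|^2\le\frac\delta{16}|h|^2
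\]
for $D$ large. The $h_j$ are centered, so Lemmas \ref{two} and \ref{gap} yield
\[
\frac{\dd}{\dd t}|h|^2\le-\frac\delta{16}|h|^2 .
\]
As $|h|\le2R_*$ at these times, \eqref{sync} follows. All the constants used are absolute.

\subsection{Synchronization for the double-well potential}\label{syncDW}

Let $b=0$. In this subsection constants may depend on $c$. By the It\^o formula,
\[
\dd Q=\frac1D\sum_j\{X_j,\dd S_j\}+\Big(1-cQ-\frac12Q^2-\frac12\Phi(Q)\Big)\dd t .
\]
On an interval $[t_0,t_0+T]$, let $H$ be the integral of the first term from $t_0$. Put $\epsilon=\sup\|H\|$ and $\bar q=\sup\|Q\|$, both taken over the interval. By \eqref{BDG}, $\epsilon^2\le32\,T\bar q/D$.

The path $\hat Q=Q-H$ is of class $C^1$. Let $y\le q$ be the endpoints of its spectrum. These are Lipschitz functions of time. Almost everywhere, $q'=\varphi(\hat Q')$ for any state $\varphi$ with $\varphi(\hat Q)=q$, and likewise for $y$.

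\emph{Step 1: an upper bound.} Take $T=1$. Since $\Phi(Q)\ge0$ and $\varphi(Q^2)\ge\varphi(Q)^2$,
\[
q'\le1+c^2-\tfrac14(q-\epsilon)_+^2 .
\]
First, this gives $\bar q\le\|Q(t_0)\|+1+c^2+\epsilon$, hence $\bar q\le2\|Q(t_0)\|+C$. The same bound holds on shorter intervals, so the solution does not explode. Second, comparison with the Riccati equation gives $q(t_0+1)\le\epsilon+C$. Therefore
\[
\|Q(t_0+1)\|\le2\epsilon+C\le\tfrac12\|Q(t_0)\|+C' .
\]
So there is a constant $B$ such that $\|Q(t)\|\le B$ for $t\ge C\log(2+L)$.

\emph{Step 2: a lower bound.} Let $t_0$ be beyond this time. For fixed $T$, we have $\epsilon\to0$ as $D\to\infty$, and we assume that $\epsilon$ is small. Since $\Phi$ is positive and $\Phi(1)=Q$,
\[
(y-\epsilon)Q\le\Phi(Q)\le(q+\epsilon)Q .
\]
A state with $\varphi(\hat Q)=q$ also has $\varphi(\hat Q^2)=q^2$, and similarly for $y$. Hence
\[
q'\le1-q\Big(c+\frac{q+y}2\Big)+C\epsilon,\qquad
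y'\ge1-y\Big(c+\frac{q+y}2\Big)-C\epsilon .
\]
As $y(t_0)\ge0$, the second inequality gives $y\ge y_0>0$ on $[t_0+1,t_0+T]$, for a constant $y_0$. On this interval,
\[
\Big(\log\frac qy\Big)'\le\frac1q-\frac1y+C\epsilon\le-\frac1{B+1}\log\frac qy+C\epsilon .
\]
Thus $q-y\le C(e^{-(t-t_0)/(B+1)}+\epsilon)$. Let $q_*$ be the positive root of $x^2+cx=1$. On the second half of the interval we now have
\[
y'\ge(q_*-y)(y+1/q_*)-C\big(e^{-T/(2B+2)}+\epsilon\big).
\]
Choosing $T$ large, and then $D_0$ large, we get $Q(t_0+T)\ge q_*-\frac1{2q_*}$. Since $q_*+c=1/q_*$, this means
\[
Q(t)+c\ge\frac1{2q_*}\qquad\text{for all }t\ge t_1:=C\log(2+L).
\]

For two solutions driven by the same noise, Lemma \ref{two} now gives $\frac{\dd}{\dd t}|h|^2\le-\frac1{2q_*}|h|^2$ for $t\ge t_1$. Since $|h(t_1)|^2\le4B$, the estimate \eqref{sync} holds with constants as in Theorem \ref{DW}.

\subsection{End of the proofs}

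\begin{proof}[Proof of Theorems \ref{YM} and \ref{DW}, and of Corollary \ref{cor}]
The bounds on $r$ and on $\|Q\|$ have been proved above. Take a two-sided free Brownian motion, and let $X^{(n)}$ be the solution started from $0$ at time $-n$. It is centered when $b=1$. The quantity $r(X^{(n)}(t))$ if $b=1$, or $\|Q^{(n)}(t)\|$ if $b=0$, is bounded uniformly in $n$, $t$ and $D$. Note that in Section \ref{syncDW} the initial data enter only through $\|Q(0)\|$.

Apply \eqref{sync} from time $-n$. It shows that $|X^{(n')}(0)-X^{(n)}(0)|\le Ce^{-\gamma n}$ for $n'\ge n$. So $X^{(n)}(0)$ converges in $L^2$ to a bounded tuple $X^\infty$ in the algebra of the noise. We define $\tau_V$ as its law. This proves (i).

Given an initial law, realize it freely from the noise and start the equation from it at time $-t$. Compare this solution with $X^{(n)}$ by \eqref{sync}, and let $n\to\infty$. This proves \eqref{main}.

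A solution of \eqref{SD} is a constant solution of \eqref{FP}. By Lemma \ref{unique}, it is the law at all times of the diffusion started from it. By \eqref{main} it therefore equals $\tau_V$, provided it is centered when $b=1$.

It remains to show that \eqref{SD} has a solution, and to prove (iii). We use the following result of \cite[Section 2]{GMS}. Partition the variables into blocks, and let $Z_l$ be the sum of the squares of the variables in block $l$. Suppose that, for some $\beta>0$ and $A$, all tuples of Hermitian matrices and all $k\ge1$ satisfy
\[
\sum_l\mathrm{Tr}\Big(Z_l^k\sum_{j\in\text{block }l}\tfrac12\{X_j,\cD_jV\}\Big)\ge\mathrm{Tr}\Big(\beta\sum_lZ_l^{k+1}-A\Big(1+\sum_lZ_l^k\Big)\Big).
\]
Then the matrices under \eqref{MM} are almost surely bounded as $N\to\infty$, and every limit point of their empirical law solves \eqref{SD}.

For $b=1$ and $c>0$, the condition holds with blocks of size one, by \eqref{dir}. In this case any solution of \eqref{SD} is centered, as we see by taking $P=1$. For $b=0$ the condition holds with a single block, because
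\[
\sum_j\tfrac12\{X_j,\cD_jV\}=D\big(\tfrac12Q^2+\tfrac12\Phi(Q)+cQ\big)\ge D\big(\tfrac12Q^2+cQ\big).
\]
This proves (ii) and (iii) in these cases. Finally, for $b=1$ the laws $\tau_V$ are centered and bounded uniformly in $c>0$. Any of their limit points as $c\downarrow0$ is a centered solution of \eqref{SD} with $c=0$. This completes the proof of (ii).
\end{proof}

\section{Perspectives}\label{persp}

We close with some questions that our method leaves open.

\begin{itemize}
\item \emph{Few variables.} The constant $D_0$ in Theorem \ref{YM} is not explicit, because Lemma \ref{det} is proved by contradiction. The computations of \cite{HNT} suggest that the theorem holds for every $D\ge3$. For the double well, can $D_0$ be chosen independently of $c$?

\item \emph{Intermediate potentials.} Let $0<b<1$. A formal linearization at $D=\infty$ indicates that the means become unstable when $c<-(1-b)/\sqrt b$. Is this curve the threshold for global convergence? It would play the role of the value $c=-2$ in \cite{DGM}, and it ends at the massless Yang-Mills potential.

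\item \emph{Stronger forms of convergence.} Does \eqref{sync} hold in operator norm? Is the order $L^2$ of the entrance time optimal when $c=0$, as the logarithmic attraction of \cite{HNT} suggests? What is the mixing time of the Langevin dynamics at finite $N$?
\end{itemize}

\end{document}
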